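# Knots with Hopf crossing number at most one: a short proof from the knot group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mroczkowski classified the knots whose image under the Hopf map has at most one double point, and determined which of them are algebraic. We give short proofs of both theorems. The one-crossing knots form a single family $K(a,b)$ whose groups have three generators and two relations. One $2\times2$ determinant gives all their Alexander polynomials. These separate the knots except for two pairs, which have different signatures. The same formula finds the algebraic knots in the family. No computer calculation is needed.

## 1. Introduction

Let $S^3\subset\mathbb C^2$ have coordinates $(w_1,w_2)$, and let $\zeta=w_2/w_1\colon S^3\to\mathbb C\cup\{\infty\}$ be the Hopf map. Knots are unoriented and are taken up to isotopy, so mirror images are not identified. The *Hopf crossing number* $h(K)$ is the least number of double points of a generic Hopf projection of $K$. For an algebraic knot, Fiedler [F] defined $C_{\rm alg}(K)\ge h(K)$ by allowing only realizations of $K$ as the link of a plane curve singularity at the origin.

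In Section 2 we define a knot $K(a,b)$ for each pair of integers. Call $(a,b)$ *admissible* if $a\ge b$ and $a,b\notin\{0,-1\}$. An admissible pair has one of three *types*:

$$\text{positive: } a\ge b\ge1,\qquad \text{negative: } -2\ge a\ge b,\qquad \text{mixed: } a\ge1,\ b\le-2.$$

These are exactly the three families $K$, $K'$, $K''$ of [M1]; see (3) below.

**Theorem A** (Mroczkowski [M1]). *The knots with $h=0$ are the torus knots $T(n,n+1)$, $n\ge1$. The map $(a,b)\mapsto K(a,b)$ is a bijection from the admissible pairs to the knots with $h=1$.*

**Theorem B** (Mroczkowski [M1]). *The algebraic knots with $h\le1$ are the knots $T(n,n+1)$ and, for $p\ge1$, the knots*

- *$K(p,-p-2)=T(2p+1,2p+3)$;*
- *$K(p,-p-1)$, which is the $(2,\,2p(p+1)+1)$-cable of $T(p,p+1)$. For $p=1$ this is $T(2,5)$.*

*All these knots satisfy $C_{\rm alg}=h$.*

**Previous work.** The case $h=0$ goes back to [F]. The only proofs of Theorems A and B that I know are those of [M1]. The sequel [M2] shows that $C_{\rm alg}-h$ is unbounded in general.

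The main difficulty in Theorem A is to show that the listed knots are distinct. In [M1] this is done by solving a Kauffman bracket recursion and computing a writhe for each of the three families. The resulting Jones polynomials are sorted into seventeen normal forms, with further small exceptions, and compared. The knots $K(2,1)$ and $K(3,1)$ have the same Jones polynomial and are separated by a computer calculation of HOMFLY polynomials. Theorem B is proved by inductive degree estimates for the colored Jones polynomials of iterated cables.

**What is new.** We replace these calculations by one group presentation (Lemma 1) and the one formula that follows from it (Lemma 2). We also obtain the additional result that the Alexander polynomial fails to separate just two pairs of knots with $h\le 1$ (Proposition 3). No result of [M1] is used.

Lemma 1 adapts Dehn's classical presentation of a knot group. For other presentations, obtained from arrow diagrams and from shadows, see [GM] and [IKN]. Our parameters are a version of Turaev's gleams [T]. The crossing change in Section 2 also underlies the recursion in [M1], and the curves at the end of Section 5 are a variant of those used there.

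**Notation.** For $k\in\mathbb Z$ let $[k]_u$ be the Laurent polynomial $(1-u^k)/(1-u)$. Thus $[k]_1=k$ and $[-k]_u=-u^{-k}[k]_u$. Normalize the Alexander polynomial by $\Delta\in\mathbb Z[t]$, $\Delta(0)\ne0$ and $\Delta(1)=1$, and put

$$S=\Delta/(1-t)\in\mathbb Z[[t]].$$

The symbol $\sim$ means equality up to a factor $t^j$.

**Standard facts.** For Theorem A we use two textbook facts.

**(I)** (Fox calculus; see [Fo], [CF].) Suppose a knot group is presented with one more generator than relations. In the abelianized Fox matrix, delete the column of a generator whose linking number with the knot is $k$. The remaining determinant is $\sim\pm[k]_t\,\Delta$.

**(II)** (Crossing changes; see [K], [Mu].) Let $v$ be the quadratic coefficient of the Conway polynomial, which is determined by $\Delta$. Let $\sigma$ be the signature, normalized so that $\sigma(T(2,q))=1-q$ for odd $q>0$. If $K_+,K_-,L_0$ is a skein triple and $K_\pm$ are knots, then

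$$v(K_+)-v(K_-)=\operatorname{lk}(L_0),\qquad \sigma(K_+)\le\sigma(K_-).$$

## 2. The knots $K(a,b)$

Off the fibre over $\infty$, use the positively oriented coordinates $(\zeta,\theta)\in\mathbb C\times\mathbb R/\mathbb Z$, where $\theta=\arg(w_1)/2\pi$ is the *height*. The *rise* of a path is the total change of $\theta$ along it. Isotopies of the base sphere lift to $S^3$, so we may put projections in standard position.

A knot without crossings can be placed over the unit circle. If it rises by $n$ when traversed counterclockwise, then $w_1$ and $w_2$ wind $n$ and $n+1$ times, so it is $T(n,n+1)$. Since $T(n,n+1)=T(-n-1,-n)$, and $n=0,1$ both give the unknot, this proves the first sentence of Theorem A.

A knot $K$ with one crossing can be placed over a standard figure eight, symmetric under $\zeta\mapsto-\zeta$. Traverse each lobe counterclockwise. The right lobe leaves $0$ along the ray at angle $-45^\circ$ and returns along the ray at $45^\circ$. The left lobe leaves at $135^\circ$ and returns at $225^\circ$.

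The two corresponding arcs of $K$ have the same initial point, which we put at height $0$. They also have the same terminal point, which differs from the initial one. Their rises $\alpha$ (right) and $\beta$ (left) therefore satisfy $\alpha\equiv\beta\not\equiv0\pmod1$. Put

$$a=\lfloor\alpha\rfloor,\qquad b=\lfloor\beta\rfloor .$$

Every pair of integers occurs. Two knots with the same pair are isotopic, by linear interpolation of their real-valued height functions. Call this knot $K(a,b)$. Rotating the figure eight gives $K(a,b)=K(b,a)$. We orient $K(a,b)$ counterclockwise on the right lobe, so its total rise is $a-b$.

Take $\alpha=a+\delta$ and $\beta=b+\delta$ with $\delta>0$ small. The two strands over $0$ then form a positive crossing. Changing it replaces $\delta$ by $-\delta$ and gives $K(a-1,b-1)$. Smoothing it gives two curves in disjoint fibred solid tori, homologous there to $a$ and $-b$ fibres. Distinct fibres link once, so (II) gives

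$$v(K(a,b))-v(K(a-1,b-1))=-ab,\qquad \sigma(K(a,b))\le\sigma(K(a-1,b-1)).\tag{1}$$

If $b=0$, the left lobe can be made almost horizontal. It is then an ordinary removable kink for either sign of $\delta$. Hence

$$K(a,0)=K(a-1,-1)=T(a,a+1).\tag{2}$$

In particular, **every knot with $h=1$ is $K(a,b)$ for some admissible pair.**

To compare with [M1], recall that an arrow in an arrow diagram records a rise of $1$. The diagram $K_{a,b}$ has a positive crossing, with $a$ and $b$ counterclockwise arrows on its lobes. The diagram $K'_{a,b}$ has a negative crossing, with $a$ and $b$ clockwise arrows. The diagram $K''_{a,b}$ has a positive crossing, with $a$ clockwise and $b$ counterclockwise arrows. So

$$K_{a,b}=K(a,b),\qquad K'_{a,b}=K(-b-1,-a-1),\qquad K''_{a,b}=K(b,-a).\tag{3}$$

The ranges in [M1] are $a\ge b\ge1$ for the first two families and $a\ge2$, $b\ge1$ for the third. They correspond bijectively to our three types.

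## 3. The group and the Alexander polynomial

From now on $a\ge b$, and

$$d=a-b,\qquad m=a+b+1.$$

**Lemma 1.** *The group of $K=K(a,b)$ is*

$$\langle\, x,y,z\mid y^bx^a=z^m,\quad y^{b+1}z^{-1}x^{a+1}=z^{m+1}\,\rangle .$$

*The linking numbers of $x,y,z$ with $K$ are $d+1$, $d-1$, $d$.*

*Proof.* Take $\alpha=a+\frac12$ and $\beta=b+\frac12$. Then $K$ meets the fibre $F$ over $0$ at heights $0$ and $\frac12$. Let $X,Y,Z$ be the open solid tori over the inside of the right lobe, the inside of the left lobe, and the outer region.

*Generators.* Over each open lobe lies an annulus. Removing $K$ from it leaves an open disc, which we call a *wall*. If $f$ is the real-valued height of $K$ along the lobe, the wall is $\{f<\theta<f+1\}$. The space $S^3\setminus(K\cup F)$ consists of $X$ and $Y$, each attached to $Z$ along one wall. By van Kampen's theorem its group is free on the fibres $x,y,z$ of $X,Y,Z$.

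To fix base points, choose a point in each wall, its *door*, at height $\frac12$ near the start of the lobe. Base $x$ and $z$ at the right door, and $y$ at the left door. Join the right door to the left door by a path $\lambda$ through $Z$ that follows the right lobe counterclockwise and rises by $a$.

In $X$ or $Y$, a loop of rise $k$ is the $k$th power of the fibre. The group $\pi_1Z$ is detected by $\arg w_2=2\pi\theta+\arg\zeta$. So a loop in $Z$ of rise $k$ whose projection winds $j$ times around $0$ is $z^{k+j}$.

*Relations.* The knot group is obtained by killing a meridian of each of the two arcs of $F\setminus K$. For these take small horizontal counterclockwise circles at heights $\theta_0=\frac34$ and $\theta_1=\frac14$.

Circle $i$ passes through $X,Z,Y,Z$ in turn. It crosses the right wall near the start and near the end of the lobe, and then does the same for the left wall. In the right wall its crossing points have heights $\theta_i$ and $\theta_i+a+i$, because

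$$0<\theta_i<1,\qquad a+\tfrac12<\theta_i+a+i<a+\tfrac32 .$$

In the left wall they have heights $\theta_i$ and $\theta_i+b+i$. Slide each crossing point within its wall to the door. The four arcs of the circle become:

1. a loop in $X$ of rise $-(a+i)$;
2. a path in $Z$ along the right lobe, from the right door to the left door, of rise $a+i$;
3. a loop in $Y$ of rise $-(b+i)$;
4. a path in $Z$ along the left lobe, from the left door to the right door, of rise $b+i$.

The second arc followed by $\lambda^{-1}$ is $z^i$. The path $\lambda$ followed by the fourth arc rises by $a+b+i$ and winds once around $0$, so it is $z^{m+i}$. The relators are therefore $x^{-a-i}z^iy^{-b-i}z^{m+i}$ for $i=0,1$, as claimed.

*Linking numbers.* The fibre over $\zeta_0\in\mathbb C$ is the zero set of $w_2-\zeta_0w_1=w_1(\zeta-\zeta_0)$. Its linking number with $K$ is the winding number of this function along $K$. This is $d$ plus the winding number of the oriented figure eight about $\zeta_0$, which is $1$, $-1$ and $0$ in the three regions. ∎

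Now let the same letters denote the abelianized generators:

$$x=t^{d+1},\qquad y=t^{d-1},\qquad z=t^d,\qquad\text{so that}\quad x^ay^b=z^m.$$

**Lemma 2.** *For $K(a,b)$,*

$$(1-x)\,S\ \sim\ [m]_z-(t^{-1}+x^a)\,[b]_y.\tag{4}$$

*Proof.* The $y$ and $z$ columns of the Fox matrix are

$$\begin{pmatrix}[b]_y&-[m]_z\\ [b+1]_y&-[m+1]_z-t^{-1}y^b\end{pmatrix}.$$

The second row minus the first is $y^b\,(1,\ -x^a-t^{-1})$. So the determinant is $y^b$ times the right side of (4). By (I) it is also $\sim\pm[d+1]_t\Delta=\pm(1-x)S$. The sign is $+$, since both sides of (4) equal $d+1$ at $t=1$. ∎

## 4. Proof of Theorem A

We first rewrite (4) as an equality of polynomials with nonzero constant term. Suppose $d\ge1$, and write $c=-b$ when $b<0$. For the positive, negative and mixed types, multiply the right side of (4) by $t$, by $z^{-m}y^{-1}$ and by $ty^c$ respectively. This gives

$$(1-x)S=t[m]_z-(1+tx^a)[b]_y\qquad\text{(positive)},\tag{5}$$

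$$(1-x)S=[c-1]_y-t[-m-1]_z+tx^{-a-1}[c]_y\qquad\text{(negative)},\tag{6}$$

$$(1-x)S=(1+tx^a)[c]_y+t\,\frac{y^c-x^a}{1-z}\qquad\text{(mixed)}.\tag{7}$$

Formula (5) also holds for $a=b=1$. Note that $c\ge d+2$ for the negative type and $d\ge3$ for the mixed type. Reducing modulo $x=t^{d+1}$ gives, in the three cases,

$$S\equiv t-[b]_y,\qquad S\equiv[c-1]_y-t,\qquad S\equiv1+t^{d-1}.\tag{8}$$

**Proposition 3.** *List the knots $T(n,n+1)$ for $n\ge1$ and $K(a,b)$ for admissible $(a,b)$. Different entries have different Alexander polynomials, except for the two pairs*

$$\{K(-2,-2),\ T(2,3)\}\qquad\text{and}\qquad\{K(-2,-4),\ K(1,-2)\}.$$

*Proof.* For a fixed type and fixed $d$, the admissible pairs are consecutive points on a diagonal of $\mathbb Z^2$, and $ab$ has constant nonzero sign on them. By (1), $v$ is strictly monotone there. So it suffices to recognize the torus knots and to recover the type and $d$.

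Three cases need information beyond (8).

*Torus knots.* Formula (4) with $(a,b)=(n,0)$ gives

$$S=1+t^n+t^{n+1}+O(t^{n+2}).\tag{9}$$

*The case $d=0$.* Here (4) reads

$$\Delta\sim1\mp\sum_{j=1}^k(t^j-2+t^{-j}).$$

The upper sign and $k=a$ apply to the positive type, and the lower sign and $k=-a-1$ to the negative type. So $S=\mp(1+2t)+O(t^2)$ if $k\ge2$, while $K(-2,-2)$ has $\Delta=1-t+t^2$.

*The case $b=1$.* Here $a=d+1$ and $m=a+2$, and (5) gives

$$S=-1+t[a]_x+\frac{tz^2[a]_z}{1-x},\qquad \deg\Delta=a^2-a+2.\tag{10}$$

Let $\varepsilon$ be the sign of $S(0)$, and let $\ell$ be the lowest nonzero term of $\varepsilon S-1+t$. From (8) and these three cases we read off the following table. In its last three rows, $\varepsilon$ is $-$ for the positive type and $+$ for the negative type.

| Entries | $\varepsilon$ | $\ell$ |
|---|---|---|
| the unknot $T(1,2)$ | $+$ | $2t$ |
| $T(n,n+1)$ with $n\ge2$; mixed type; $K(-2,-2)$ | $+$ | $t$ |
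| $b=1$ | $-$ | has negative coefficient |
| other pairs with $d=0$ | $\mp$ | $3t$ |
| other pairs with $d=1$ | $\mp$ | a positive constant |
| other pairs with $d\ge2$ | $\mp$ | $t^{d-1}$ |

In the last three rows, $(\varepsilon,\ell)$ determines the type and $d$. In the third row, $\deg\Delta$ determines $a$. In the second row, a torus knot has $S=1+t^n+t^{n+1}+\cdots$, whereas a mixed pair has $S=1+t^{d-1}+0\cdot t^d+\cdots$. This separates these two kinds and determines $n$ or $d$.

Different rows have different values of $(\varepsilon,\ell)$, except that the negative pairs with $d=2$ share the value $(+,t)$ with the second row. So any coincidence involves such a pair or $K(-2,-2)$. These all have $S\equiv1+t^2\pmod{t^3}$. The entries with this property are

$$T(2,3),\quad K(1,-2),\quad K(-2,-2),\quad K(-2,-4),\ K(-3,-5),\ K(-4,-6),\ \dots$$

By (1) and (2), their values of $v$ are $1,\ 3,\ 1,\ 3,\ 11,\ 26,\dots$, strictly increasing from the third on. Only the two stated pairs remain. Their polynomials do agree, being $1-t+t^2$ and $1-t+t^2-t^3+t^4$. ∎

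By (2), the knots $K(-1,-1)$ and $K(-1,-3)$ are trivial, and $K(0,-3)=T(2,3)$. So (1) gives

$$\sigma(K(-2,-2))\ge0,\qquad \sigma(K(a,a-2))\ge0\quad\text{for }a\le-2,\tag{11}$$

and also $\sigma(K(1,-2))\le\sigma(T(2,3))=-2$. The signature therefore separates both exceptional pairs.

Thus the admissible $K(a,b)$ are pairwise distinct, and none is a knot $T(n,n+1)$. So each has $h=1$. By Section 2 there are no other knots with $h=1$. This proves Theorem A. ∎

For example, the knots $K(2,1)$ and $K(3,1)$, which required a computer in [M1], have Alexander polynomials of degrees $4$ and $8$ by (10).

## 5. Proof of Theorem B

We use the classical description of algebraic knots, due to Brauner, Burau and Zariski; see [EN].

**(III)** A nontrivial algebraic knot is an iterated torus knot with cabling pairs $(p_1,q_1),\dots,(p_s,q_s)$, where $1<p_i<q_i$. If the Puiseux expansion has Newton pairs $(p_i,r_i)$, then $q_1=r_1$ and $q_{i+1}=p_ip_{i+1}q_i+r_{i+1}$, with all $r_i>0$. Put $n_0=p_1\cdots p_s$ and $n_i=q_ip_{i+1}\cdots p_s$ for $i\ge1$. Then

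$$S=\frac1{1-t^{n_0}}\prod_{i=1}^s\frac{1-t^{p_in_i}}{1-t^{n_i}},\qquad 2\le n_0<n_1<p_1n_1<n_2<\cdots .$$

In particular, the lowest nonconstant terms of $S$, of $(1-t^{n_0})S$ and of $(1-t^{n_0})(1-t^{n_1})S$ are, respectively,

$$t^{n_0},\qquad t^{n_1},\qquad -t^{p_1n_1}.\tag{12}$$

**Step 1. If $(a,b)$ is admissible and $K(a,b)$ is algebraic, then the pair is mixed, $d=n_0+1$, and $m\in\{0,-1\}$.**

By (III) we have $(\varepsilon,\ell)=(+,t)$. By the table, the pair is mixed or is one of those in (11). In the latter case $n_0=2$, so the knot is some $T(2,q)$ with $q\ge3$. Its signature is then negative, contrary to (11). Hence the pair is mixed, and $n_0=d-1$ by (8).

Multiplying (7) by $1-y$ gives

$$(1-y)(1-x)S=1+\frac{1-t}{1-z}\,(zx^a-y^c)-tx^ay^c,\qquad\text{where } zx^a=z^{m+1}y^c.\tag{13}$$

Suppose $m\notin\{0,-1\}$. Then $d\ge4$, since the only mixed pair with $d=3$ has $m=0$. The lowest nonconstant term of (13) is $+zx^a$ if $m\le-2$, and $-y^c$ if $m\ge1$. In both cases its exponent exceeds $d+1$. By (12), it follows that $n_1=d+1$ and that this term equals $-t^{p_1(d+1)}$.

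The sign rules out $m\le-2$. If $m\ge1$, then $d+1$ divides $c(d-1)$, and hence divides $2c$. But $m\ge1$ means $c\le a$, so $0<2c\le d$. This is a contradiction.

**Step 2. Realization.**

For $n\ge2$ let $A_n$ be the link at the origin of the algebraic curve

$$w_1=\frac{\tau^n}{1+\tau},\qquad w_2=\tau^2w_1.$$

Choose a local parameter $u=\tau+\cdots$ with $w_1=u^n$. Then $w_2=u^{n+2}+\frac2n u^{n+3}+\cdots$. By (III), $A_n$ is $T(n,n+2)$ for odd $n$, and is the $(2,\,2p(p+1)+1)$-cable of $T(p,p+1)$ for $n=2p$. It has $n_0=n$ and $n_1\ge n+2$. So it is not a knot $T(k,k+1)$, and $h(A_n)\ge1$.

Write $\tau=re^{i\varphi}$. The curve meets the sphere of small radius $\rho$ where

$$\frac{r^{2n}(1+r^4)}{1+2r\cos\varphi+r^2}=\rho^2 .$$

For small $r>0$, the left side has positive derivative in $r$ and negative derivative in $\cos\varphi$. So this equation defines $r$ as a smooth function of $\cos\varphi$ with positive derivative.

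The Hopf projection is the immersed curve $\zeta=\tau^2=r(\varphi)^2e^{2i\varphi}$. A double point occurs exactly when $r(\varphi)=r(\varphi+\pi)$, that is, when $\cos\varphi=0$. So there is exactly one. It is transverse, because $r'(\pi/2)=-r'(-\pi/2)\ne0$. Therefore $h(A_n)=C_{\rm alg}(A_n)=1$.

Since $m\equiv d+1\pmod2$, Step 1 allows exactly one pair for each value of $n_0\ge2$. It is $(p,-p-1)$ for $n_0=2p$, and $(p,-p-2)$ for $n_0=2p+1$. By Theorem A, the knot $A_n$ must be the one given by the pair with $n_0=n$, and there are no other algebraic knots with $h=1$.

Finally, the link of the curve $(w_1,w_2)=(\tau^n,\tau^{n+1})$ is $T(n,n+1)$. Its projection $\zeta=\tau$ is an embedded circle, so $C_{\rm alg}=h=0$. This proves Theorem B. ∎
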